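\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\DD}{\mathsf D}
\newcommand{\red}{{\text{\rm red}}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\t}{\, | \,}
\numberwithin{equation}{section}

\begin{document}

\keywords{Krull monoids, tame monoids, sets of lengths, Davenport constant, non-unique factorizations}
\subjclass[2020]{20M13, 13F05, 11B30}

\begin{abstract}
Sets of lengths in a normalizing Krull monoid with finite Davenport constant are almost arithmetical multiprogressions with a common bound $M^*$. We show that one can take $M^* = 26\,\omega(H)^4 \le 26\,\DD(G_P)^4$, for an arbitrary class group and an arbitrary set $G_P$ of classes containing prime divisors. The bound $26\,\omega(H)^4$ also holds for all commutative tame monoids, and it is best possible up to the constant, already for finitely generated Krull monoids. If $G_P=-G_P$, then one can take $M^* = 78\,\DD(G_P)^3$, and this too is best possible up to the constant.
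\end{abstract}

\title[Sharp bounds in the Structure Theorem for Sets of Lengths]{The arithmetic of Krull monoids: \\ sharp bounds in the Structure Theorem \\ for Sets of Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The description of sets of lengths as generalized arithmetical progressions began with Geroldinger's work on rings of algebraic integers \cite{Ge88}, and it was refined by Freiman and Geroldinger \cite{Fr-Ge00}. The resulting Structure Theorem for Sets of Lengths states that all sets of lengths of a given monoid are periodic, apart from an initial and an end part whose sizes are bounded by a constant $M^*$. It is now known for wide classes of monoids and domains (see \cite[Chapter 4]{Ge-HK06}), and a realization theorem of Schmid \cite{Sc09} shows that the description is qualitatively best possible. Much less is known about the size of the parameters (see the introduction of \cite{Ge-Ha-Zh26}).

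In 2009, Geroldinger and Grynkiewicz \cite{Ge-Gr09} proved the Structure Theorem for commutative Krull monoids with arbitrary class group, provided that the set $G_P$ of classes containing prime divisors has finite Davenport constant. They gave an explicit value of $M^*$ in terms of $\DD(G_P)$. Geroldinger and Kainrath \cite{Ge-Ka10} then proved it for all commutative tame monoids, that is, for atomic monoids $H$ with $\omega(H)<\infty$. This covers the previous case because $\omega(H)\le \DD(G_P)$. In \cite{Ge13}, Geroldinger characterized the (not necessarily commutative) normalizing Krull monoids by divisor theories, and he deduced that a bound $M^*$ exists for them whenever $\DD(G_P)<\infty$ (\cite[Theorem 6.5]{Ge13}). We are not aware of a published polynomial bound in any of these settings.

Here we determine the order of magnitude of $M^*$ as a function of $\omega(H)$. Our main result (Theorem \ref{main}) sharpens \cite[Theorem 6.5.2]{Ge13} as follows. In a normalizing Krull monoid $H$ one can take
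\[
M^* = 26\,\omega(H)^4 \le 26\,\DD(G_P)^4 , \qquad \text{and} \qquad M^* = 78\,\DD(G_P)^3 \quad \text{if } \ G_P=-G_P .
\]
The bounds $26\,\omega(H)^4$ and $78\,\DD(G_P)^3$ are best possible up to their constants, even if one allows any finite set of differences. For sets $G_P$ without a symmetry condition, it follows that the optimal exponent of $\DD(G_P)$ lies between $3$ and $4$. We do not determine its value.

In Section \ref{3} we study Betti elements, which carry the defining relations of a monoid. In Section \ref{4} we prove the upper bound for all commutative tame monoids (Theorem \ref{tame}). The proof does not rely on earlier versions of the Structure Theorem. Its main point is that $O(\omega(H))$ Betti elements suffice both to fix the residue class of a length and to fill the gaps in that class. Section \ref{5} provides the examples which give the lower bounds, and in Section \ref{6} we apply these results to normalizing Krull monoids.

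\section{Basic concepts} \label{2}

Our notation follows \cite{Ge13, Ge-HK06}. In particular, $[a,b]$ denotes a discrete interval, $\mathcal F(P)$ is the free abelian monoid with basis $P$, and $|x|$ is the length of $x\in\mathcal F(P)$. A {\it monoid} is a cancellative semigroup with unit element satisfying both Ore conditions. Let $H$ be an atomic monoid. For $a \in H$, the {\it set of lengths} $\LL(a)$ consists of all $k$ such that $a$ is a product of $k$ atoms, with $\LL(a)=\{0\}$ for units. The differences of consecutive elements of $\LL(a)$ are its {\it distances}, and $\Delta(H)$ is the set of all distances occurring in $H$. If $\Delta(H)=\emptyset$, then $H$ is {\it half-factorial}.

Let $d\in\N$ and $M\in\N_0$. A set $L\subset\Z$ is an {\it almost arithmetical multiprogression} (AAMP) with difference $d$ and bound $M$ if
\[
L = y+(L'\cup L^*\cup L'')\subset y+\mathcal D+d\Z ,
\]
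where $y\in\Z$, $\{0,d\}\subset\mathcal D\subset[0,d]$, the set $L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$ is finite and non-empty, $L'\subset[-M,-1]$, and $L''\subset\max L^*+[1,M]$. Given $M^*\in\N_0$ and a finite non-empty set $\Delta^*\subset\N$, {\it the Structure Theorem holds for $H$ with parameters $M^*$ and $\Delta^*$} if each $\LL(a)$ is an AAMP with a difference from $\Delta^*$ and bound $M^*$.

Let $B$ be a commutative reduced atomic monoid. Factorizations are elements of the free abelian monoid over the set of atoms, and $\pi(z)\in B$ denotes the product of a factorization $z$. For $b\in B$, let $\omega(B,b)$ be the least $N\in\N_0\cup\{\infty\}$ such that, whenever $b$ divides a product of elements of $B$, it divides a subproduct with at most $N$ factors. Let $\omega(B)$ be the supremum of $\omega(B,u)$ over all atoms $u$. The monoid $B$ is {\it tame} if $\omega(B)<\infty$ (see \cite{Ge-Ka10}). The following properties are well known (see \cite{Ge-Ha08, Ge-Ka10}).

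\begin{lemma} \label{omega}
Let $B$ be a commutative reduced atomic monoid and $a,b\in B$.
\begin{enumerate}
\item $\omega(B,ab)\le\omega(B,a)+\omega(B,b)$.
\item If $B$ is tame and $k\in\LL(b)$, then $\sup\LL(b)\le\omega(B,b)\le k\,\omega(B)$.
\item If $B$ is tame and $b\t a$, then $\max\LL(b^{-1}a)\ge\max\LL(a)-\omega(B,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given a product divisible by $ab$, choose at most $\omega(B,a)$ factors whose product has the form $ac$. Then $b$ divides the product of $c$ and the other factors, and at most $\omega(B,b)$ of the latter are needed.

2. The element $b$ divides no proper subproduct of one of its factorizations. This gives the first inequality, and the second follows from 1.

3. In a longest factorization of $a$, choose at most $\omega(B,b)$ atoms whose product is divisible by $b$. The product of the other atoms divides $b^{-1}a$.
\end{proof}

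Let $G_0$ be a subset of an additive abelian group. For a sequence $S\in\mathcal F(G_0)$, let $\sigma(S)$ be its sum and $\Sigma(S)$ the set of sums of its subsequences, {\it including the empty one}. We write $\mathcal B(G_0)$ for the monoid of zero-sum sequences over $G_0$. The {\it Davenport constant} $\DD(G_0)$ is the supremum of the lengths of its atoms. If $B$ is a saturated submonoid of a free abelian monoid, then divisibility can be tested prime by prime, and hence
\begin{equation} \label{length}
\omega(B,b)\le|b| \quad \text{for all } b\in B .
\end{equation}
In particular, $\omega(\mathcal B(G_0))\le\DD(G_0)$.

\section{Betti elements} \label{3}

In this section $B$ is a commutative reduced tame monoid, and $\omega=\omega(B)$. For the use of $\mathcal R$-classes in factorization theory we refer to \cite{CGLPR06, Bl-GS-Ge11}. Lemma \ref{betti} is a form of the known fact that the catenary degree is at most $\omega$ (\cite{Ge-Ka10}).

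\begin{definition}
Let $b\in B$.
\begin{enumerate}
\item The {\it $\mathcal R$-classes} of $b$ are the classes of the smallest equivalence relation on the set of factorizations of $b$ under which factorizations with a common atom are equivalent.
\item We call $b$ a {\it Betti element} if it has at least two $\mathcal R$-classes. We denote by $\beta(B)$ the supremum of $\omega(B,b)$ over all Betti elements $b$.
\item Two lengths $l,l'\in\LL(a)$ of an element $a \in B$ are {\it linked} if there is a Betti element $b \t a$ such that $l=k+m$ and $l'=k'+m$ for some $k,k'\in\LL(b)$ and $m\in\LL(b^{-1}a)$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{betti}~
\begin{enumerate}
\item Every Betti element $b$ satisfies $\max\LL(b)\le\omega$. Hence $\beta(B)\le\omega^2$.
\item For every $a\in B$, any two elements of $\LL(a)$ are joined by a chain in $\LL(a)$ whose consecutive members are linked. In particular, $\Delta(B)\subset[1,\omega]$.
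\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $z$ be a factorization of $b$, and let $u$ be an atom of a factorization $z'$ in a different $\mathcal R$-class. There is an $x\t z$ with $|x|\le\omega$ and $u\t\pi(x)$. Thus $b$ has a factorization divisible by $u\,(x^{-1}z)$. If $x\ne z$, it shares an atom with each of $z$ and $z'$, which is impossible. Hence $|z|\le\omega$, and Lemma \ref{omega}.2 gives $\omega(B,b)\le\omega^2$.

2. We use induction on $\max\LL(a)$. The assertion is clear if $a=1$ or if $a$ is a Betti element. Otherwise $a$ has just one $\mathcal R$-class, and it suffices to join the lengths of two factorizations with a common atom $u$. To do so, take a chain in $\LL(u^{-1}a)$ and add $1$ to its members. Finally, linked lengths differ by at most $\omega$, by 1.
\end{proof}

For $a\in B$, let $\gamma(a)$ be the greatest common divisor of the distances of $\LL(a)$, with $\gamma(a)=0$ if $|\LL(a)|=1$. Since $\LL(a)$ contains a translate of the set of lengths of each divisor of $a$,
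\begin{equation} \label{gamma}
c\t a \quad\text{implies}\quad \gamma(a)\t\gamma(c) .
\end{equation}
Let $E(a)$ be the set of all positive differences $k'-k$, where $k,k'\in\LL(b)$ for some Betti element $b\t a$. By Lemma \ref{betti} and \eqref{gamma},
\begin{equation} \label{E}
E(a)\subset[1,\omega] \quad\text{and}\quad \gcd E(a)=\gamma(a) .
\end{equation}

Next we bound the length of Betti elements in monoids of zero-sum sequences. For finite groups, related degree bounds for relations are studied in invariant theory (see \cite{De04, Do18}). We need a bound which involves only the given subset and its negative.

\begin{proposition} \label{symmetric}
Let $G_0$ be a subset of an abelian group with $\DD(G_0)<\infty$. Every Betti element $S$ of $\mathcal B(G_0)$ satisfies
\[
|S|\le 2\DD(G_0)+\DD(G_0\cup-G_0) .
\]
\end{proposition}

\begin{proof}
Write $S=\prod_{i\in I}g_i$, and set $\sigma(J)=\sum_{i\in J}g_i$ for $J\subset I$. We call $J$ a {\it block} if $\prod_{i\in J}g_i$ is an atom. All factorizations of $S$ containing this atom lie in one $\mathcal R$-class, which we call the class of $J$. Two disjoint blocks occur in a common factorization, so they have the same class.

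Choose blocks $J,K$ of different classes such that $X=J\cap K$ has minimal cardinality, and set $Y=I\setminus(J\cup K)$. Then $X\ne\emptyset$ and $\sigma(Y)=\sigma(X)$. We assert that the zero-sum sequence
\[
\prod_{i\in Y}g_i\ \prod_{i\in X}(-g_i)
\]
is minimal. This gives $|Y|\le\DD(G_0\cup-G_0)$, and the proposition follows.

Otherwise there are partitions $X=X_1\uplus X_2$ and $Y=Y_1\uplus Y_2$ with $X_\nu\cup Y_\nu\neq\emptyset$ and $\sigma(X_\nu)=\sigma(Y_\nu)$ for $\nu\in\{1,2\}$. If $X_\nu$ were empty, then $Y_\nu$ would contain a block disjoint from both $J$ and $K$, which is impossible. Thus $X_1$ and $X_2$ are non-empty. The sets
\[
(J\setminus X_1)\cup Y_1 \quad\text{and}\quad (K\setminus X_2)\cup Y_2
\]
are non-empty, disjoint, and have sum zero. Choose a block $J'$ in the first and a block $K'$ in the second. Then $J'\cap K\subset X_2\subsetneq X$ and $K'\cap J\subset X_1\subsetneq X$. By the minimality of $|X|$, the block $J'$ has the class of $K$, and $K'$ has the class of $J$. Since $J'$ and $K'$ are disjoint, this is a contradiction.
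\end{proof}

\section{Sets of lengths in tame monoids} \label{4}

Throughout this section, $B$ is a commutative reduced tame monoid which is not half-factorial. We set $\omega=\omega(B)$ and $\beta=\beta(B)\in[1,\omega^2]$. Our first lemma shows that, after few Betti elements have been set aside, every factorization of the rest can be completed to one whose length lies in a prescribed residue class.

\begin{lemma} \label{residue}
Let $a\in B$, $l\in\LL(a)$ and $g\in\N$. There is a divisor $f$ of $a$, which is a product of at most $g-1$ Betti elements, such that
\[
l-\LL(f^{-1}a)\subset\LL(f)+g\Z .
\]
\end{lemma}

\begin{proof}
Set $R(f)=\LL(f)+g\Z$, and call a divisor $f$ of $a$ admissible if $l-\LL(f^{-1}a)$ meets $R(f)$. Clearly, $f=1$ is admissible. Suppose that $f$ is admissible but does not satisfy the required inclusion. By Lemma \ref{betti}.2, there are a Betti element $b\t f^{-1}a$ and lengths $k,k'\in\LL(b)$, $m\in\LL((fb)^{-1}a)$ such that
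\[
l-k-m\in R(f) \quad\text{and}\quad l-k'-m\notin R(f) .
\]
Both $k+R(f)$ and $k'+R(f)$ are contained in $R(fb)$, and $l-m$ lies in the first of these sets but not in the second. Hence $fb$ is admissible, and $R(fb)$ consists of more residue classes modulo $g$ than $R(f)$. Starting from $f=1$, this step can be carried out at most $g-1$ times.
\end{proof}

The second lemma produces an arithmetical progression. Its proof ends by forming two dense sets of subsequence sums and adding them with the box principle. This strategy is taken from Lev's work on consecutive integers in sumsets (\cite{Le10}; see also \cite{Le98}).

\begin{lemma} \label{progression}
Let $c\in B$, $g\in[1,\omega]$ and $N=\lfloor\omega/g\rfloor$. Suppose that $\gamma(f^{-1}c)=g$ for every divisor $f$ of $c$ which is a product of at most $12N$ Betti elements. Then, for one such divisor $f$ and some $p\in\N_0$,
\[
\{p,\,p+g,\,\ldots,\,p+(N-1)g\}\subset\LL(f) .
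\]
\end{lemma}

\begin{proof}
We remove Betti elements from $c$ one after the other. If $f$ is the product of those removed so far, we call $e\in\N$ {\it available} if $ge\in E(f^{-1}c)$. To {\it take} $e$ means to remove a further Betti element having two lengths which differ by $ge$. The set of available numbers can only shrink. By \eqref{E}, during the first $12N$ steps it is a non-empty subset of $[1,N]$ with greatest common divisor $1$. If $S$ is the sequence of numbers taken, then $\LL(f)$ contains a translate of $\{gx\mid x\in\Sigma(S)\}$. So it suffices to take at most $12N$ numbers in such a way that $\Sigma(S)$ contains $N$ consecutive integers. We use the following assertion.

\begin{enumerate}
\item[{\bf A.}] If at most $9N$ numbers have been taken, then we can take a further sequence $A$ of at most $3N$ numbers such that $\Sigma(A)+e\Z=\Z$ for all $e\in[1,N]$.
\end{enumerate}

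{\it Proof of} {\bf A}. First take any sequence $A_0$ of $2N$ numbers. For $q\in\N$, let $\nu(q)$ be the number of terms of $A_0$ not divisible by $q$. Let $Q$ be the largest element of $[1,N]$ with $\nu(Q)<Q$; it exists because $\nu(1)=0$. We now extend $A_0$ to a sequence $A$. As long as $\Sigma(A)+Q\Z\ne\Z$, this set fails to be invariant under translation by some available number, because the available numbers generate $\Z$. Taking that number increases the number of classes modulo $Q$ met by $\Sigma(A)$. After at most $Q-1$ steps we have $\Sigma(A)+Q\Z=\Z$.

Let $e\in[1,N]$, and let $q$ be the least positive period of $\Sigma(A_0)+e\Z$. Then $q\t e$, and the image of $\Sigma(A_0)$ in $\Z/q\Z$ has trivial stabilizer. The same is true for every subsequence of $A_0$, since a period of a summand is a period of the sumset. Hence, when $A_0$ is built up term by term, each term not divisible by $q$ enlarges this image. Therefore $\nu(q)<q$, and so $q\le Q$.

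Assume that $q\nmid Q$. Then $Q'=\lcm(q,Q)\ge 2Q$ and
\[
\nu(Q')\le\nu(q)+\nu(Q)\le 2Q-2<\min\{Q',2N\} .
\]
Thus $Q'$ divides a term of $A_0$, whence $Q'\le N$, contrary to the choice of $Q$. It follows that $q\t Q$. So $Q$ is a period of $\Sigma(A_0)+e\Z$ and hence of $\Sigma(A)+e\Z$, and the latter set equals $\Z$. This proves {\bf A}.

\smallskip
We begin by taking $6N$ numbers, each time the largest available one, and we split them into sequences $C_1,C_2$ of length $3N$. Then we apply {\bf A} twice and obtain sequences $A_1,A_2$. No term of $A_1A_2$ exceeds a term of $C_1C_2$. Setting $s_i=\sigma(A_i)$ and $s=s_1+s_2$, we therefore have $s_i\le\sigma(C_j)$ for all $i,j\in\{1,2\}$. Moreover, $s_i+1\ge|\Sigma(A_i)|\ge N$ by {\bf A}.

If a finite set $X\subset\Z$ meets every class modulo $e$, then $|X\cup(X+e)|\ge|X|+e$, as one sees by considering the largest element of $X$ in each class. Applying this to the terms of $C_i$, we find that $X_i=\Sigma(A_iC_i)$ has at least $N+\sigma(C_i)$ elements. It lies in the interval $[0,s_i+\sigma(C_i)]$, which contains $[0,s]$. Thus $X_i$ misses at most $s_i+1-N$ elements of $[0,s]$.

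Let $x\in[s-N+1,s]$. There are $x+1\ge s-N+2$ pairs $(x_1,x_2)\in[0,s]^2$ with $x_1+x_2=x$, and at most $s+2-2N$ of them lie outside $X_1\times X_2$. Hence $[s-N+1,s]\subset X_1+X_2=\Sigma(A_1A_2C_1C_2)$.
\end{proof}

It remains to find a single modulus $g$ to which both lemmas apply, for all lengths of a given element.

\begin{theorem}[\bf Sets of lengths in tame monoids] \label{tame}
The Structure Theorem holds for $B$ with parameters
\[
M^*=26\,\omega(B)^2\beta(B)\le 26\,\omega(B)^4 \quad\text{and}\quad \Delta(B) .
\]
\end{theorem}

\begin{proof}
Set $K=(26\omega-12)\beta$ and $M=\omega K$, so that $M+\omega\le M^*$. Let $a\in B$, $L=\LL(a)$ and $J=[\min L+M,\max L-M]$. The main step is the following assertion.

\begin{enumerate}
\item[{\bf A.}] If $J\ne\emptyset$, then there is a $d\in\Delta(B)$ with $(L+d\Z)\cap J\subset L$.
\end{enumerate}

Suppose that {\bf A} holds, and recall that the distances of $L$ are at most $\omega$. If $L\cap J\ne\emptyset$, take $d$ as in {\bf A}, and set $y=\min(L\cap J)$ and $L^*=(L\cap J)-y$. If $L\cap J=\emptyset$, take any $d\in\Delta(B)$, let $y$ be the largest element of $L$ not exceeding $\min L+M$, and set $L^*=\{0\}$. In both cases
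\[
y-\min L\le M+\omega \quad\text{and}\quad \max L-(y+\max L^*)\le M+\omega .
\]
With $\mathcal D=(L-y+d\Z)\cap[0,d]$, this exhibits $L$ as an AAMP with difference $d$ and bound $M^*$.

\smallskip
{\it Proof of} {\bf A}. Fix a shortest factorization $z$ of $a$. For $x\t z$ we set $a_x=\pi(x)^{-1}a$. If $|x|\le K$, then Lemma \ref{omega} gives
\begin{equation} \label{ends}
\max\LL(\pi(x))\le M \quad\text{and}\quad \max\LL(a_x)\ge\max L-M>\min L\ge\min\LL(a_x) .
\end{equation}
In particular, $\gamma(a_x)\in[1,\omega]$ for these $x$.

\smallskip
{\it Step 1: the choice of the modulus.} Consider the increasing function
\[
h(t)=t+24\omega\,(1-1/t), \qquad t\ge1 .
\]
Among all $x\t z$ with $|x|\le K$ and $|x|\le\beta h(\gamma(a_x))$, choose $x_0$ such that $g=\gamma(a_{x_0})$ is maximal. This is possible because the empty factorization satisfies both conditions. We have
\[
|x_0|+\beta\,(g+12\omega/g)\le\beta h(2g)\le\beta h(2\omega)=K .
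\]
It follows that
\begin{equation} \label{stable}
\gamma(a_x)=g \quad\text{whenever}\quad x_0\t x\t z \ \text{ and } \ |x|\le|x_0|+\beta\,(g+12\omega/g) .
\end{equation}
Indeed, $\gamma(a_x)$ is a positive multiple of $g$ by \eqref{gamma} and \eqref{ends}. If it were at least $2g$, then $|x|\le\beta h(\gamma(a_x))$, contrary to the maximality of $g$.

Let $d$ be a distance of $\LL(a_{x_0})$. Then $d\in\Delta(B)$ and $g\t d$. Hence it suffices to fix $l\in L$ and to show that $(l+g\Z)\cap J\subset L$.

\smallskip
{\it Step 2: fixing the residue class.} Let $f_1$ be the divisor of $a$ provided by Lemma \ref{residue}. Since $\omega(B,f_1)\le g\beta$, there is an $x_1$ with
\[
x_0\t x_1\t z, \qquad f_1\t\pi(x_1), \qquad |x_1|\le|x_0|+g\beta .
\]
Set $c=a_{x_1}$, so that $\gamma(c)=g$ by \eqref{stable}. Pick $k'\in\LL(f_1^{-1}\pi(x_1))$ and $k''\in\LL(c)$. Then $k'+k''\in\LL(f_1^{-1}a)$, and hence $l\equiv k+k'+k''\pmod g$ for some $k\in\LL(f_1)$. Thus $m=k+k'$ satisfies
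\begin{equation} \label{class}
m\in\LL(\pi(x_1)) \quad\text{and}\quad m+\LL(c)\subset L\cap(l+g\Z) .
\end{equation}

\smallskip
{\it Step 3: filling the gaps.} Set $N=\lfloor\omega/g\rfloor$, and let $f\t c$ be a product of at most $12N$ Betti elements. There is an $x_2\t x_1^{-1}z$ with $f\t\pi(x_2)$ and $|x_2|\le12N\beta$. Since $a_{x_1x_2}\t f^{-1}c\t c$, we obtain $\gamma(f^{-1}c)=g$ from \eqref{gamma} and \eqref{stable}. So Lemma \ref{progression} applies. Let $f$ and $p$ be as in its conclusion, and let $x_2$ be chosen for this $f$.

The distances of $\LL(f^{-1}c)$ are multiples of $g$ not exceeding $\omega$, so they are at most $Ng$. Therefore
\[
\Lambda=m+\{p,p+g,\ldots,p+(N-1)g\}+\LL(f^{-1}c)
\]
is an arithmetical progression with difference $g$. By \eqref{class}, it is contained in $L\cap(l+g\Z)$. We apply \eqref{ends} to $x=x_1x_2$, which has length at most $K$. Since $a_x\t f^{-1}c$, we get $\max\Lambda\ge\max\LL(a_x)\ge\max L-M$. If $r\in\LL(f^{-1}\pi(x_2))$, then $m+p+r\in\LL(\pi(x))$, and hence
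\[
\min\Lambda\le m+p+r+\min\LL(a_x)\le M+\min L .
\]
Thus $(l+g\Z)\cap J\subset\Lambda\subset L$.
\end{proof}

\section{Examples of Krull monoids with large bounds} \label{5}

We construct two families of Krull monoids. In each of them we first find an element whose lengths are all congruent modulo $d$, with one exception far from the minimum. The following lemma turns such an element into a lower bound for $M^*$.

Let $d\ge2$. Let $(e_1,\ldots,e_{d+1})$ be a basis of an elementary $2$-group, $e_0=e_1+\ldots+e_{d+1}$, and $B_d=\mathcal B(\{e_0,\ldots,e_{d+1}\})$. The atoms of $B_d$ are $U=e_0\cdot\ldots\cdot e_{d+1}$ and the squares $e_i^2$. Thus they have length at most $d+2$, we have $\omega(B_d)\le d+2$, and $\LL(U^{2n})=2n+\{0,d,\ldots,nd\}$ for all $n\in\N$.

\begin{lemma} \label{amplify}
Let $C$ be a commutative reduced tame monoid and $c\in C$. Suppose that
\[
\LL(c)=\min\LL(c)+(A\cup\{s\}), \quad\text{where}\quad 0\in A\subset d\N_0,\quad s>d,\quad s\equiv1 \pmod d .
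\]
If the Structure Theorem holds for $C^{d-1}\times B_d$ with parameters $M^*$ and $\Delta^*$, then $M^*\ge(d-1)(s-1)$.
\end{lemma}

\begin{proof}
Let $L$ be the set of lengths of $(c,\ldots,c,U^{2n})$, shifted so that $\min L=0$. It is the sum of $\{0,d,\ldots,nd\}$ and of $d-1$ copies of $A\cup\{s\}$. An element of $L$ which is congruent to $-1$ modulo $d$ must use $s$ in all $d-1$ copies. Hence the positive integer $x=(d-1)s-d$ does not lie in $L$. On the other hand, $L$ contains $js+\{0,d,\ldots,nd\}$ for all $j\in[0,d-1]$, and so it contains $[(d-1)s,nd]$.

Let $n$ be so large that this interval has at least $\max\Delta^*$ elements and that $x\le nd-M^*$. In a representation of $L$ as an AAMP with difference $d'\in\Delta^*$ and bound $M^*$, we then have $\mathcal D+d'\Z=\Z$. Thus $[M^*,\max L-M^*]\subset L$, which forces $M^*\ge x+1=(d-1)(s-1)$.
\end{proof}

The first family is obtained from the configuration known in matroid theory as a binary spike, by splitting its tip into $d+1$ elements.

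\begin{proposition} \label{cubic}
For every $d\ge2$ there is a subset $G_0$ of a finite elementary $2$-group with $\DD(G_0)\le3d+2$ and the following property. If the Structure Theorem holds for $\mathcal B(G_0)$ with parameters $M^*$ and $\Delta^*$, then $M^*\ge d(d-1)^2$.
\end{proposition}

\begin{proof}
Set $k=2d+1$, and consider an elementary $2$-group with basis $(g_1,\ldots,g_{k-1},t_1,\ldots,t_{d+1})$. Put
\[
g_k=g_1+\ldots+g_{k-1}, \qquad T=t_1\cdot\ldots\cdot t_{d+1}, \qquad g_i'=g_i+\sigma(T) \quad\text{for } i\in[1,k] ,
\]
and let $G_1$ be the set of all $g_i$, $g_i'$ and $t_\nu$. The group has rank $3d+1$, so $\DD(G_1)\le3d+2$. We determine the set of lengths of
\[
c=T^k\prod_{i=1}^k g_ig_i'\in\mathcal B(G_1) .
\]
Suppose that a subsequence of $c$ has $n_i$ terms from $\{g_i,g_i'\}$, and $n'$ terms from $\{g_1',\ldots,g_k'\}$. It has sum zero if and only if $n_1,\ldots,n_k$ have the same parity and the multiplicity of each $t_\nu$ has the parity of $n'$. Hence the atoms dividing $c$ are
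\begin{itemize}
\item $t_\nu^2$, \ $g_ig_i'T$, \ and \ $g_ig_i'g_jg_j'$ with $i\ne j$;
\item the {\it transversals}, which consist of one term from each pair $\{g_i,g_i'\}$, together with $T$ if $n'$ is odd.
\end{itemize}
A factorization of $c$ without transversals has $r$ atoms $g_ig_i'g_jg_j'$, $k-2r$ atoms $g_ig_i'T$ and $r(d+1)$ squares. Its length is $k+rd$, and every $r\in[0,d]$ occurs. Any other factorization contains two complementary transversals. Since $k$ is odd, exactly one of them involves $T$, and the remaining factor $T^{2d}$ is a product of $d(d+1)$ squares. Therefore
\[
\LL(c)=k+\bigl(\{0,d,\ldots,d^2\}\cup\{d^2-d+1\}\bigr) .
\]
By forming the direct sum of the underlying groups, we write $\mathcal B(G_1)^{d-1}\times B_d$ in the form $\mathcal B(G_0)$ with $\DD(G_0)\le3d+2$. Now Lemma \ref{amplify} applies with $s=d^2-d+1$.
\end{proof}

\begin{proposition} \label{quartic}
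For every $d\ge2$ there is a finitely generated commutative reduced Krull monoid $B$ with $\omega(B)\le4d+8$ and the following property. If the Structure Theorem holds for $B$ with parameters $M^*$ and $\Delta^*$, then $M^*\ge(d-1)d(d+1)^2\ge d^4$.
\end{proposition}

\begin{proof}
Set $m=d+1$, $k=2m+1$ and $p=2d+4$. Let $Q$ be the multiplicative abelian group with generators $u_1,\ldots,u_k,w_1,\ldots,w_p$ and the single relation
\[
u_1\cdot\ldots\cdot u_k=W^m, \quad\text{where}\quad W=w_1\cdot\ldots\cdot w_p .
\]
Set $v_i=u_i^{-1}W$. For $I\subset[1,k]$ with $|I|=m$ and for $j\in[1,p]$, there is a homomorphism
\[
\lambda_{I,j}\colon Q\to\Z, \qquad \prod_{i=1}^k u_i^{a_i}\prod_{\nu=1}^p w_\nu^{b_\nu}\ \mapsto\ b_j+\sum_{i\in I}a_i .
\]
If all these values vanish, then all $a_i$ equal some $a$ and all $b_j$ equal $-ma$, so the element is $1$. Hence the $\lambda_{I,j}$ embed
\[
S=\{x\in Q\mid\lambda_{I,j}(x)\ge0\text{ for all }I,j\}
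\]
as a saturated submonoid in a free abelian monoid.

\begin{enumerate}
\item[{\bf A.}] The atoms of $S$ are the elements $u_i$, $v_i$ and $w_j$, and $\omega(S)\le p$.
\end{enumerate}

{\it Proof of} {\bf A}. Let $x=\prod u_i^{a_i}\prod w_j^{b_j}\in S$. Using the relation, we may assume that the $m$th smallest of the $a_i$ is zero. Write $a_i^{\pm}=\max\{\pm a_i,0\}$ and $b=\sum_i a_i^-$. If $I$ consists of the indices of the $m$ smallest $a_i$, then $b_j-b=\lambda_{I,j}(x)\ge0$, and
\[
x=\prod_{i=1}^k u_i^{a_i^+}v_i^{a_i^-}\prod_{j=1}^p w_j^{b_j-b} .
\]
So the listed elements generate $S$. On them the $\lambda_{I,j}$ take only the values $0$ and $1$. The supports of $u_i$, $v_i$ and $w_\nu$ consist of the pairs $(I,j)$ with $i\in I$, with $i\notin I$, and with $j=\nu$, respectively. None of these supports contains another, so all listed elements are atoms. Moreover, an atom divides a product if and only if its support is covered by the supports of the factors.

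To bound $\omega(S)$, it is therefore enough to consider an atom $x$ dividing a product of pairwise distinct atoms, all different from $x$. If the product involves all $w_j$, or both $u_i$ and $v_i$ for some $i$, then it has a subproduct equal to $W$ with at most $p$ factors, and $x\t W$. Otherwise at most $k<p$ factors are of the form $u_i$ or $v_i$, and we claim that these suffice. This is clear if $x=w_j$, because the supports of $w_1,\ldots,w_p$ are disjoint. If $x=u_i$ or $x=v_i$, choose $j$ such that $w_j$ is not a factor. Each pair $(I,j)$ in the support of $x$ is covered by a factor $u_h$ or $v_h$, which then covers $(I,j')$ for all $j'$. This proves {\bf A}.

\smallskip
Since $p$ is even, there is a homomorphism $\chi\colon Q\to\Z/2\Z$ with $\chi(u_i)=\chi(v_i)=0$ and $\chi(w_j)=1$. Let $F=\mathcal F(\{t_1,\ldots,t_{d+1}\})$, $T=t_1\cdot\ldots\cdot t_{d+1}$, and
\[
C=\{xy\in S\times F\mid x \in S,\ y \in F,\ \mathsf v_{t_\nu}(y)+2\Z=\chi(x)\text{ for all }\nu\in[1,d+1]\} .
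\]
Then $C$ is saturated in $S\times F$, and hence it is a Krull monoid. By {\bf A}, its atoms are
\[
u_i,\qquad v_i,\qquad w_jT,\qquad w_jw_{j'}\ \ (\text{where } j=j' \text{ is allowed}),\qquad t_\nu^2 .
\]
Saturation implies that $\omega(C,xy)\le\omega(S,x)+|y|$. Thus $\omega(C)\le\max\{2p,p+d+1\}=4d+8$.

Consider a factorization of $c=W^mT^{pm}\in C$. Suppose that it contains $u_i$ exactly $a_i$ times and $v_i$ exactly $a_i'$ times, and that $w_j$ occurs $b_j$ times in its atoms of the third and fourth kind. By the presentation of $Q$, there is an $\varepsilon\in\Z$ with
\[
a_i-a_i'=\varepsilon\ \text{ for all } i \qquad\text{and}\qquad b_j+\sum_{i=1}^k a_i'+m\varepsilon=m\ \text{ for all } j .
\]
If $\varepsilon<0$, then the left side of the second equation is at least $(k-m)|\varepsilon|>m$. Thus $\varepsilon\in\{0,1\}$.

Let $\varepsilon=0$. Set $n=\sum_i a_i$, and let $r$ be the number of atoms $w_jw_{j'}$. Then there are $p(m-n)-2r$ atoms $w_jT$ and $(d+1)(pn/2+r)$ squares $t_\nu^2$. The length equals
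\[
2n+r+\bigl(p(m-n)-2r\bigr)+(d+1)(pn/2+r)=pm+dr+d(d+1)n ,
\]
and the case $n=r=0$ occurs. If $\varepsilon=1$, then all $a_i'$ and $b_j$ vanish. The factorization consists of $u_1,\ldots,u_k$ and $(d+1)pm/2$ squares. This is indeed a factorization of $c$, and its length is $pm+d(d+1)^2+1$. Hence Lemma \ref{amplify} applies with $s=d(d+1)^2+1$, and $B=C^{d-1}\times B_d$ satisfies $\omega(B)=\max\{\omega(C),\omega(B_d)\}\le4d+8$.
\end{proof}

\section{Arithmetic of normalizing Krull monoids} \label{6}

A monoid $H$ is {\it normalizing} if $aH=Ha$ for all $a\in H$. It is a {\it Krull monoid} if it is completely integrally closed and satisfies the ascending chain condition on divisorial two-sided ideals. We use the following results of \cite{Ge13}.

\begin{itemize}
\item A monoid $H$ is a normalizing Krull monoid if and only if there is a divisor homomorphism $\varphi\colon H\to\mathcal F(P)$. In this case $H_{\red}=\{aH^\times\mid a\in H\}$ is isomorphic to the saturated submonoid $\varphi(H)$ of $\mathcal F(P)$ (\cite[Theorem 4.13 and Lemma 4.6]{Ge13}).
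\item For such a $\varphi$, let $G_P$ be the set of classes of the elements of $P$ in the class group $\mathsf q(\mathcal F(P))/\mathsf q(\varphi(H))$. Replacing each prime in $\varphi(a)$ by its class defines a transfer homomorphism $H\to\mathcal B(G_P)$ (\cite[Theorem 6.5.2(a)]{Ge13}).
\item Transfer homomorphisms are surjective, and they preserve atoms and sets of lengths (\cite[Definition 6.3 and Proposition 6.4]{Ge13}).
\end{itemize}

The canonical map $H\to H_{\red}$ is a transfer homomorphism as well. Thus $H$, $H_{\red}$ and $\mathcal B(G_P)$ have the same sets of lengths. We set $\omega(H)=\omega(H_{\red})$. Every atom $u\in H$ satisfies $|\varphi(u)|\le\DD(G_P)$, and so \eqref{length} gives $\omega(H)\le\DD(G_P)$. In the half-factorial case all sets of lengths are singletons, and we exclude it.

\begin{theorem}[\bf Sharp bounds in the Structure Theorem] \label{main}~
\begin{enumerate}
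\item Let $H$ be a normalizing Krull monoid which is not half-factorial, $\varphi\colon H\to\mathcal F(P)$ a divisor homomorphism, and $G_P$ the set of classes containing prime divisors.
\begin{enumerate}
\smallskip
\item If $\omega(H)<\infty$, then the Structure Theorem holds for $H$ with parameters $M^*=26\,\omega(H)^4$ and $\Delta(H)$.

\smallskip
\item If $D=\DD(G_P)<\infty$, then it holds with parameters
\[
M^*=26\,D^2\min\bigl\{D^2,\ 2D+\DD(G_P\cup-G_P)\bigr\} \quad\text{and}\quad \Delta(H) .
\]
In particular, $M^*\le26\,D^4$, and $M^*\le78\,D^3$ if $G_P=-G_P$.
\end{enumerate}

\smallskip
\item Let $n\ge16$. There are finitely generated commutative Krull monoids $H_1$ and $H_2$ with the following properties.
\begin{enumerate}
\smallskip
\item $\omega(H_1)\le n$, and whenever the Structure Theorem holds for $H_1$ with parameters $M^*$ and $\Delta^*$, we have $M^*\ge(n-11)^4/256$.

\smallskip
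\item $H_2$ has a divisor theory with finite class group, $G_P=-G_P$ and $\DD(G_P)\le n$, and whenever the Structure Theorem holds for $H_2$ with parameters $M^*$ and $\Delta^*$, we have $M^*\ge(n-7)^3/27$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
1.(a) Apply Theorem \ref{tame} to $H_{\red}$.

\smallskip
1.(b) The monoid $B=\mathcal B(G_P)$ satisfies $\omega(B)\le D$. Lemma \ref{betti}.1 gives $\beta(B)\le D^2$, while Proposition \ref{symmetric} and \eqref{length} give $\beta(B)\le2D+\DD(G_P\cup-G_P)$. Now apply Theorem \ref{tame} to $B$.

\smallskip
2.(a) Use Proposition \ref{quartic} with $d=\lfloor n/4\rfloor-2\ge(n-11)/4$.

\smallskip
2.(b) Let $G_0$ be as in Proposition \ref{cubic} with $d=\lfloor(n-2)/3\rfloor$, so that $d-1\ge(n-7)/3$. Let $P$ consist of two symbols $p_g,p_g'$ for each $g\in G_0$. Let $H_2$ be the preimage of $0$ under the homomorphism $\mathcal F(P)\to\langle G_0\rangle$ which maps $p_g$ and $p_g'$ to $g$. Then $H_2$ is finitely generated and saturated in $\mathcal F(P)$. Since $p_g=\gcd(p_g^2,p_gp_g')$, and likewise for $p_g'$, the inclusion is a divisor theory. Its class group is $\langle G_0\rangle$, with $G_P=G_0=-G_0$. As $H_2$ and $\mathcal B(G_0)$ have the same sets of lengths, the assertion follows.
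\end{proof}

It remains open whether a bound of order $\DD(G_P)^3$ holds for all sets $G_P$. The proof given for $G_P=-G_P$ does not extend, because the length of a Betti element need not be linear in $\DD(G_P)$. For example, let $(e_1,\ldots,e_{n-1})$ be a basis of $(\Z/n\Z)^{n-1}$, where $n\ge3$, and let $e_0=-(e_1+\ldots+e_{n-1})$. Then $\DD(\{e_0,\ldots,e_{n-1}\})=n$, whereas $(e_0\cdot\ldots\cdot e_{n-1})^n$ is a Betti element of length $n^2$.

\end{document}
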